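\documentclass[a4paper,reqno]{amsart}

\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\mean}[1]{\left\langle{#1}\right\rangle}
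\newcommand{\one}{\mathbf{1}}
\newcommand{\degi}{\deg_{\mathrm{i}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fix}{Fix}

\title[Zeta functions on finite quotients of algebraic groups]{Artin--Mazur zeta functions on finite quotients of algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37P55; Secondary: 14L10, 30B40, 37C30}

\keywords{Artin--Mazur zeta function, tame zeta function, dynamically affine map, Latt\`es map, natural boundary, positive characteristic}

\begin{document}

\begin{abstract}
We express the number of periodic points of an affine map on a finite quotient of a connected algebraic group in positive characteristic as a weighted average of determinants. From this formula we deduce that the tame zeta function always has a rational power, and that the Artin--Mazur zeta function is either rational or has its circle of convergence as a natural boundary. This extends the theorems of Bridy and of Byszewski, Cornelissen and Houben on dynamically affine maps to all dimensions and all finite groups.
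\end{abstract}

\maketitle

\section{Introduction}

Let \(K\) be an algebraically closed field of characteristic \(p>0\) and let \(f\) be a self-map of a variety \(V\) over \(K\). We write \(f_n\) for the number of points of \(V(K)\) fixed by \(f^n\), counted without multiplicity, and call \(f\) \emph{confined} if all of these numbers are finite. A confined map has an \emph{Artin--Mazur zeta function} \cite{am65} and a \emph{tame zeta function} \cite{bc18}, given by
\[
\zeta_f(z) := \exp \sum_{n=1}^\infty \frac{f_n}{n}z^n,
\qquad
\zeta^*_f(z) := \exp \sum_{p \nmid n} \frac{f_n}{n}z^n.
\]
A power series is called \emph{root-rational} if one of its positive powers is a rational function.

For a Frobenius map, \(\zeta_f(z)\) is the Weil zeta function and is rational. For other maps, the Lefschetz formula only counts fixed points with their multiplicities, and these depend on the power of \(p\) that divides \(n\). Most work has therefore concerned \emph{dynamically affine maps} \cite[Sec.~6.8]{silv07}. These are the maps that are induced, on a dense open subset \(\Gamma \backslash G\) of \(V\), by an affine map of a connected commutative algebraic group \(G\), where \(\Gamma\) is a finite group of automorphisms of \(G\). Power maps, Chebyshev maps and Latt\`es maps are examples. The problem is to determine the nature of \(\zeta_f(z)\) and \(\zeta_f^*(z)\) for this class.

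Bridy determined when \(\zeta_f(z)\) is transcendental for dynamically affine maps of the projective line \cite{brid12,brid16}. Byszewski, Cornelissen and Houben \cite{bch20} showed that for these maps \(\zeta^*_f(z)\) is root-rational, and that \(\zeta_f(z)\) is either rational or is the product of a root-rational function and a function with a natural boundary. Their method applies in higher dimensions under four hypotheses, which they also verified for multiplication maps on Kummer varieties. One hypothesis concerns the complement of \(\Gamma\backslash G\) in \(V\). The others restrict the group data: for instance, the inseparable degree has to come from a single valuation, and a certain linear recurrence needs a unique dominant root. When \(\Gamma\) is trivial, more is known. Byszewski and Cornelissen treated abelian varieties \cite{bc18}, Baril Boudreau, Holmes and Nguyen removed the dominant root condition from that work \cite{bhn23}, and endomorphisms of arbitrary algebraic groups are studied in \cite{bch22}. For general \(\Gamma\), the problem has to our knowledge remained open.

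In this paper, we solve it for every confined map induced on \(\Gamma\backslash G\). We prove that \(\zeta^*_f(z)\) is root-rational, that \(\zeta_f(z)\) is either rational or has its circle of convergence as a natural boundary, and that the alternative depends only on the linear part of the affine map. The group \(G\) need not be commutative, and the finite group may consist of affine maps. In particular, all three hypotheses on the group data in \cite{bch20} can be dropped. If \(V\) is larger than \(\Gamma\backslash G\), we still need information on the complement, and we show that this is available when the complement is built from quotients of the same kind.

The method comes from Nielsen fixed-point theory. Tertooy \cite{tert26}, building on Dekimpe and Dugardein \cite{dd15}, proved rationality of Reidemeister zeta functions on virtually polycyclic groups by studying averages of \(\abs{\det(I-\rho(g)D^k)}\). He extracts the sign of the determinant as a character, and then uses compound matrices and an averaging projector to turn the average into traces of powers. We show that \(f_n\) is an average of the same kind, in which each term carries a weight that we call its distortion. For \(p \nmid n\), the distortion is a class function on a finite group, and can be absorbed into Tertooy's argument by tensoring with representations of that group. For general \(n\), it decreases with the power of \(p\) dividing \(n\). This prevents the singularities of the different terms from cancelling.

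Section~\ref{sec:prelims} contains the preliminaries on algebraic groups, and Section~\ref{sec:formula} the formula for \(f_n\). Weighted determinant averages are the subject of Section~\ref{sec:averages}. In Section~\ref{sec:main} we prove the main result, Theorem~\ref{thm:main}, and apply it to dynamically affine maps. Section~\ref{sec:future} lists some remaining questions.

\section{Preliminaries}
\label{sec:prelims}

Algebraic groups are smooth and are identified with their \(K\)-points. An \emph{isogeny} of a connected group is a surjective endomorphism. Its kernel has \(\deg u/\degi u\) elements, where \(\degi u\) is the inseparable degree. The \(p\)-adic absolute value is normalised by \(\abs{p}_p = 1/p\). To a sequence \((A_n)_{n \geq 1}\) we attach the series \(Z_A(z) := \exp\sum_n A_nz^n/n\). A circle is a \emph{natural boundary} of a function if the function has no meromorphic continuation across any arc of it.

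\subsection{Affine quotients}

\begin{definition}
Let \(G\) be a connected algebraic group over \(K\). A map \(\psi\colon G \to G\) is \emph{affine} if \(\psi(x) = h\sigma(x)\) for some \(h \in G\) and some isogeny \(\sigma\), its \emph{linear part}. Let \(\tilde\Gamma\) be a finite group of affine bijections of \(G\). If \(\psi\) sends every \(\tilde\Gamma\)-orbit into a \(\tilde\Gamma\)-orbit, we call the induced self-map \(f\) of \(\tilde\Gamma\backslash G\) an \emph{affine quotient}.
\end{definition}

We keep this notation, and write \(\Gamma \leq \Aut(G)\) for the group of linear parts of \(\tilde\Gamma\).

\begin{lemma}
\label{lem:alpha}
There is an automorphism \(\alpha\) of \(\Gamma\) such that \(\sigma\gamma = \alpha(\gamma)\sigma\) for all \(\gamma \in \Gamma\). Moreover, if \(f\) is confined and has a periodic point, then \(\sigma\) is confined.
\end{lemma}
\begin{proof}
Let \(\beta \in \tilde\Gamma\) have linear part \(\gamma\). The irreducible variety \(G\) is covered by the finitely many closed sets on which \(\psi\beta = \beta'\psi\), with \(\beta' \in \tilde\Gamma\). One of them is therefore all of \(G\), and taking linear parts gives \(\sigma\gamma = \gamma'\sigma\) for some \(\gamma' \in \Gamma\). Since \(\sigma\) is surjective, \(\gamma'\) is unique and \(\alpha(\gamma) := \gamma'\) is a homomorphism. If \(\sigma\gamma = \sigma\), then \(x \mapsto x^{-1}\gamma(x)\) maps the connected group \(G\) into the finite group \(\ker\sigma\), so \(\gamma = 1\). Hence \(\alpha\) is bijective.

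The preimage in \(G\) of a periodic orbit of \(f\) is a finite \(\psi\)-invariant set, so it contains a fixed point \(x\) of some \(\psi^m\). For every \(k\), the coset \(x\Fix(\sigma^{mk})\) is fixed pointwise by \(\psi^{mk}\). It is thus finite if \(f\) is confined, and so is \(\Fix(\sigma^k)\).
\end{proof}

If \(f\) has no periodic points, both zeta functions equal \(1\). \emph{From now on, we therefore assume that \(\sigma\) is confined.}

Let \(\Delta := \Gamma \rtimes_\alpha \NN_0\). This monoid acts on \(G\) by isogenies. We write its elements as \(\gamma\sigma^n\), and denote by \(\Delta_+\) the set of those with \(n \geq 1\). Let \(a\) be the order of \(\alpha\) and put \(N := a\abs{\Gamma}\). Then \(\sigma^a\) is central in \(\Delta\), and \((\gamma\sigma^n)^a \in \Gamma\sigma^{an}\), so
\begin{equation}
\label{eqn:power}
(\gamma\sigma^n)^N = \sigma^{nN}.
\end{equation}
In particular, \(F(g) := \abs{\Fix(g)}\) is finite for every \(g \in \Delta_+\).

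All our representations of \(\Delta\) will be finite-dimensional, with \(\sigma\) acting invertibly. We do not distinguish between left and right representations, since duality exchanges them and preserves eigenvalues.

\begin{lemma}
\label{lem:eigenvalues}
Consider a representation of \(\Delta\) over an algebraically closed field, and choose \(a\)-th roots \(\nu_1,\ldots,\nu_d\) of the eigenvalues of \(\sigma^a\). Then the eigenvalues of \(\gamma\sigma^n\) are \(\theta_1\nu_1^n,\ldots,\theta_d\nu_d^n\), where the \(\theta_i\) are \(N\)-th roots of unity that depend only on \(\gamma\) and on \(n\) modulo \(a\).
\end{lemma}
\begin{proof}
Write \(n = j + ka\) with \(1 \leq j \leq a\). The elements \(\gamma\sigma^j\) and \(\sigma^a\) commute, so we can triangularise them simultaneously. Let \(\mu_i\) be the diagonal entry of \(\gamma\sigma^j\) in the position where \(\sigma^a\) has the entry \(\nu_i^a\). By \eqref{eqn:power}, \(\theta_i := \mu_i\nu_i^{-j}\) satisfies \(\theta_i^N = 1\), and the corresponding entry of \(\gamma\sigma^n\) is \(\theta_i\nu_i^n\).
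\end{proof}

\subsection{A canonical filtration}

The Lang--Steinberg theorem \cite[Thm.~10.1]{stei68} states that if \(g\) is an isogeny of a connected linear algebraic group and has finitely many fixed points, then \(x \mapsto xg(x)^{-1}\) is surjective. As in \cite{bch22}, it reduces the counting of fixed points to four kinds of groups.

\begin{proposition}
\label{prop:filtration}
There is a subnormal series \(G = G_0 \geq G_1 \geq \cdots \geq G_k = 1\) of closed, connected, \(\Delta\)-invariant subgroups, each of whose factors is an abelian variety, a semisimple group, a torus or a vector group \(\Ga^r\). For \(g \in \Delta_+\), the number \(F(g)\) is the product of the numbers of fixed points of \(g\) on the factors, and the map \(x \mapsto xg(x)^{-1}\) is surjective on \(G\).
\end{proposition}
\begin{proof}
Let \(G_1\) be the largest connected linear subgroup, so that \(G/G_1\) is an abelian variety by Chevalley's theorem. Let \(G_2\) be the radical of \(G_1\) and \(G_3\) its unipotent radical. We continue with the derived series of \(G_3\), refined by taking \(p\)-th powers in its factors. A connected commutative unipotent group of exponent \(p\) is a vector group \cite[Ch.~VII, Prop.~11]{serr88}. Every isogeny of \(G\) restricts to an isogeny of each \(G_i\).

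The Lang--Steinberg theorem for \(G_{i+1}\) shows that the sequence
\[
1 \to \Fix(g|_{G_{i+1}}) \to \Fix(g|_{G_i}) \to \Fix(g|_{G_i/G_{i+1}}) \to 1
\]
is exact, which gives the product formula. In particular, \(1-g\) has finite kernel on \(G/G_1\) and is thus surjective there. So every \(h \in G\) is of the form \(xh_1g(x)^{-1}\) with \(h_1 \in G_1\), and \(h_1 = yg(y)^{-1}\) for some \(y \in G_1\).
\end{proof}

\section{A formula for the number of fixed points}
\label{sec:formula}

We first write \(f_n\) as an average over \(\Gamma\). For commutative groups, this step is taken from \cite{brid16,bch20}.

\begin{lemma}
\label{lem:burnside}
For every \(n \geq 1\), we have
\[
f_n = \frac{1}{\abs{\Gamma}}\sum_{\gamma \in \Gamma} F(\gamma\sigma^n).
\]
\end{lemma}
\begin{proof}
We count the pairs \((\beta,x) \in \tilde\Gamma \times G\) with \(\beta\psi^n(x) = x\). A point \(x\) occurs only if its orbit is fixed by \(f^n\), and then it occurs as often as the order of its stabiliser. So there are \(|\tilde\Gamma| f_n\) pairs. On the other hand, if \(\beta\) has linear part \(\gamma\) and \(g := \gamma\sigma^n\), then the equation reads \(xg(x)^{-1} = h'\) for some \(h' \in G\). By Proposition~\ref{prop:filtration}, its solutions form a coset of \(\Fix(g)\). Finally, every \(\gamma\) is the linear part of equally many \(\beta\).
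\end{proof}

The summands will turn out to be determinants, up to a weight of the following kind.

\begin{definition}
A \emph{distortion} is a function \(w\colon\Delta_+ \to \QQ \cap (0,1]\) for which there is a multiple \(Q\) of \(pN\) with the following properties.
\begin{enumerate}[label=(D\arabic*)]
\item For every \(\gamma \in \Gamma\) and every residue class modulo \(Q\), there are real numbers \(r>0\) and \(s,t \geq 0\) such that, for all \(n \geq 1\) in that class,
\[ w(\gamma\sigma^n) = r\abs{n}_p^s\, p^{-t/\abs{n}_p}. \]
\item For all \(g \in \Delta_+\) and \(m \geq 1\) we have \(w(g^m) \leq w(g)\), with equality if \(m\) is coprime to \(Q\).
\item If \(w(g)<1\), then \(w(g^{p^k}) \to 0\) as \(k \to \infty\).
\end{enumerate}
\end{definition}

We may always replace \(Q\) by a multiple, and a product of distortions is a distortion.

\begin{theorem}
\label{thm:formula}
There exist a positive integer \(c\), a distortion \(w\) and a complex representation \(E = E_1 \oplus E_2\) of \(\Delta\) such that
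\[
F(g) = c^n\, w(g) \abs{\det(1-g \mid E)}
\]
for every \(g = \gamma\sigma^n \in \Delta_+\). Here \(E_1\) is defined over \(\QQ\), and \(\det(1-g \mid E_2)\) is a positive integer for every \(g \in \Delta_+\).
\end{theorem}

\begin{remark}
For \(\Gamma = 1\), a formula of this shape is proved in \cite{bch22}. It cannot be applied term by term in Lemma~\ref{lem:burnside}, because the maps \(\gamma\sigma^n\), for a fixed \(\gamma\), are in general not the iterates of an endomorphism.
\end{remark}

The proof treats the factors of the canonical filtration one at a time, and occupies the rest of this section.

\subsection{Local factors}

\begin{lemma}
\label{lem:local}
Let \(\Omega\) be either \(\overline{\QQ}_p\) or an algebraically closed non-archimedean valued field of characteristic \(p\). Let \(\theta \in \Omega\) be a root of unity, and let \(\nu \in \Omega\) satisfy \(\abs{\nu} \leq 1\) and not be a root of unity. If \(\abs{\nu} = 1\), assume that its residue is a root of unity. Then there is a multiple \(Q\) of \(p\) such that:
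\begin{enumerate}[label=(\roman*)]
\item On each residue class modulo \(Q\), the function \(n \mapsto \abs{1-\theta\nu^n}\) is constant, or equals \(r\abs{n}_p\) with \(r>0\) if \(\Omega = \overline{\QQ}_p\), or equals \(r^{1/\abs{n}_p}\) with \(0<r<1\) otherwise.
\item If \(m\) is coprime to \(Q\), then \(\abs{1-(\theta\nu^n)^m} = \abs{1-\theta\nu^n}\).
\end{enumerate}
\end{lemma}
\begin{proof}
If \(\abs{\nu}<1\), all of these absolute values equal \(1\). So let \(\abs{\nu} = 1\), and choose a multiple \(Q\) of \(p\) with \(\theta^Q = 1\) and \(\abs{1-\nu^Q}<1\). Put \(u := \theta\nu^n\). If the residue of \(u\) is not \(1\), neither is that of \(u^m\) for \(m\) coprime to \(Q\). If it is \(1\), then \((1-u^m)/(1-u)\) has the non-zero residue \(m\). This proves (ii).

If \(\Omega = \overline{\QQ}_p\), enlarge \(Q\) so that \(\nu^Q\) lies in the group \(D\) of elements \(u\) with \(\abs{1-u} < p^{-1/(p-1)}\). On a residue class modulo \(Q\), the elements \(\theta\nu^n\) lie in a single coset of \(D\). If this coset is not \(D\), then \(\abs{1-\theta\nu^n}\) is constant. Otherwise
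\[
\abs{1-\theta\nu^n} = \abs{\log(\theta\nu^n)} = \abs{\log\nu}\abs{n}_p,
\]
and \(\log\nu \neq 0\) because \(\nu\) is not a root of unity.

In characteristic \(p\), write \(\nu = \omega\nu_1\) with \(\omega\) a root of unity and \(0<\abs{1-\nu_1}<1\). If \(\theta\omega^n \neq 1\), then \(\abs{1-\theta\nu^n} = 1\). Otherwise \(\abs{1-\theta\nu^n} = \abs{1-\nu_1^n} = \abs{1-\nu_1}^{1/\abs{n}_p}\).
\end{proof}

\subsection{Tori, abelian varieties and semisimple groups}

\begin{lemma}
\label{lem:semiabelian}
Theorem~\ref{thm:formula} holds if \(G\) is a torus or an abelian variety, with \(c = 1\) and \(w(g) = 1/\degi(1-g)\).
\end{lemma}
\begin{proof}
For a torus, let \(E = E_1\) be spanned by the cocharacter lattice. For an abelian variety, let \(E = E_2\) be obtained from the \(\ell\)-adic Tate module, for a prime \(\ell \neq p\), through an embedding \(\QQ_\ell \to \CC\). In both cases the eigenvalues of an endomorphism \(u\) on \(E\) are algebraic integers and \(\deg u = \abs{\det(u \mid E)}\), and for abelian varieties no absolute value is needed \cite[Sec.~19]{mumf70}. This gives the formula, and it remains to show that \(w\) is a distortion.

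Let \(T_p\) be the Tate module of the \(p\)-power torsion in \(G(K)\), which is zero for a torus. The \(p\)-part of \(F(g)\) is \(\abs{\det(1-g \mid T_p)}_p^{-1}\), and \(\degi(1-g)\) is a power of \(p\), so
\[
w(g) = \frac{\abs{\det(1-g \mid E)}_p}{\abs{\det(1-g \mid T_p)}_p}.
\]
Since \(\sigma\) is confined, none of its eigenvalues on \(E\) or \(T_p\) is a root of unity. Lemmas~\ref{lem:eigenvalues} and~\ref{lem:local} now give the equality in (D2), and show that \(w(\gamma\sigma^n) = r\abs{n}_p^s\) with \(s \in \ZZ\) on each residue class modulo a suitable \(Q\). If \(\abs{n}_p\) is constant on the class, we can take \(s = 0\). Otherwise it takes arbitrarily small values, and \(w \leq 1\) forces \(s \geq 0\). This proves (D1).

The inequality in (D2) follows from \(1-g^m = (1-g)(1+g+\cdots+g^{m-1})\). If \(w(g)<1\), the differential of \(g\) has the eigenvalue \(1\). Then the differential of \(1+g+\cdots+g^{p-1}\) is singular, so \(w(g^p) \leq w(g)/p\). This gives (D3).
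\end{proof}

\begin{lemma}
\label{lem:semisimple}
Theorem~\ref{thm:formula} holds if \(G\) is semisimple, with \(w = 1\).
\end{lemma}
\begin{proof}
Fix a Borel subgroup and a maximal torus in it, with character lattice \(X\) and Weyl group \(W\). After composition with an inner automorphism, every isogeny \(u\) preserves this pair. The resulting map on \(X\) does not depend on the inner automorphism, so \(\Delta\) acts on \(X\). It therefore acts on \(J := I/I^2\), where \(I\) consists of the \(W\)-invariants without constant term in the symmetric algebra of \(X \otimes \QQ\). The map induced by \(u\) permutes the positive roots up to factors that are powers of \(p\). Let \(q(u)\) be the product of these factors. Then \(q\) is multiplicative and equals \(1\) on automorphisms.

Steinberg's formula \cite[Thm.~11.16]{stei68} states that an isogeny \(g\) with finitely many fixed points has exactly \(q(g)\abs{\det(1-g \mid J)}\) of them. We can thus take \(c := q(\sigma)\) and \(E = E_1 := J \otimes \CC\).
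\end{proof}

\subsection{Vector groups}

Here we use the module of additive functions, as in Anderson's theory of \(t\)-motives \cite{ande86}, with the central element \(\sigma^a\) playing the role of the variable \(t\).

\begin{lemma}
\label{lem:vector}
Theorem~\ref{thm:formula} holds if \(G = \Ga^r\), with \(E = 0\). Moreover, \(w(g)<1\) whenever \(1-g\) is inseparable.
\end{lemma}
\begin{proof}
Let \(K\{\tau\}\) be the ring of additive polynomials, with \(\tau\) the \(p\)-th power map. The group \(M := \Hom(G,\Ga)\) is a free left \(K\{\tau\}\)-module of rank \(r\), on which endomorphisms of \(G\) act from the right. Put \(\tilde M := K\{\tau^{\pm1}\} \otimes_{K\{\tau\}} M\).

\medskip

\noindent\textbf{Step 1.} The ring \(K\{\tau\}\) is left and right Euclidean, so the matrix of an isogeny \(u\) becomes diagonal after multiplication by invertible matrices on both sides. A diagonal entry \(b_i\tau^i + \cdots + b_j\tau^j\) with \(b_ib_j \neq 0\) has degree \(p^j\) and a kernel of order \(p^{j-i}\). It follows that \(u\) acts injectively on \(\tilde M\), and that
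\begin{equation}
\label{eqn:dimensions}
\abs{\ker u} = p^{\dim_K \tilde M/\tilde Mu},
\qquad
\deg u = p^{\dim_K M/Mu}.
\end{equation}
Letting \(x\) act as \(\sigma^a\) makes \(\tilde M\) a \(K[x]\)-module on which \(\Delta\) acts linearly. The map \(\tau\) is a semilinear bijection: it raises scalars to the \(p\)-th power and commutes with \(x\).

Let \(\xi \in K\) be a root of unity. Then \(x-\xi\) divides some \(x^m-1\), which acts as an isogeny. So the localisation \(\tilde M_\xi\) of \(\tilde M\) at \((x-\xi)\) is torsion-free, and embeds in \(\mathcal V := \tilde M \otimes_{K[x]} K(x)\).

\medskip

\noindent\textbf{Step 2.} We show that \(\mathcal V\) has finite dimension, and that \(\tilde M_\xi\) is finitely generated for all but finitely many roots of unity \(\xi\). For \(v \in \tilde M\), the elements \(v, vx, \ldots, vx^r\) are linearly dependent over \(K\{\tau^{\pm1}\}\). Sorting such a relation by powers of \(\tau\) gives a non-trivial \(K[x]\)-linear relation between the \(\tau^iv\). This relation and its images under the powers of \(\tau\) show that the \(\tau^iv\), for \(i \in \ZZ\), span a finite-dimensional subspace of \(\mathcal V\). Letting \(v\) run through a basis of \(M\), we find that \(d := \dim\mathcal V\) is finite.

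Choose a finitely generated \(K[x]\)-submodule \(M_0\) of \(\tilde M\) that contains a basis of \(M\) and spans \(\mathcal V\). Then \(\tilde M = \sum_{i \in \ZZ}\tau^iM_0\). The images of \(M_0\) and \(\tau M_0\) in \(\mathcal V\) have the same localisation at all points outside a finite set \(S \subset K\). By semilinearity, \(\tau^iM_0\) and \(\tau^{i+1}M_0\) agree outside \(S^{p^i}\). Roots of unity have finite orbits under the \(p\)-th power map, so only finitely many of them lie in \(\bigcup_{i \in \ZZ} S^{p^i}\). For all others, \(\tilde M_\xi\) is generated by \(M_0\).

\medskip

\noindent\textbf{Step 3.} We now count the fixed points of \(g = \gamma\sigma^n\). By \eqref{eqn:power}, the module \(\tilde M/\tilde M(1-g)\) is annihilated by \(1-x^{n\abs{\Gamma}}\), so it is the direct sum of its localisations at roots of unity. Fix such a root \(\xi\), put \(\pi := x-\xi\), and let \(v_\xi\) be the \(\pi\)-adic valuation. As \(\tilde M_\xi\) is torsion-free of finite rank, its \(\pi\)-adic completion \(L_\xi\) is a free \(K[[\pi]]\)-module of finite rank. The localisation of \(\tilde M/\tilde M(1-g)\) at \(\xi\) is annihilated by a power of \(\pi\). It therefore equals \(L_\xi/L_\xi(1-g)\), which has dimension \(v_\xi\det(1-g \mid L_\xi)\).

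By Nakayama's lemma, the natural \(\Delta\)-equivariant map
\[
\mathcal V \otimes_{K(x)} K((\pi)) \to L_\xi[\pi^{-1}]
\]
is surjective. Denote its kernel by \(\mathcal V_\xi\). This kernel vanishes if \(\tilde M_\xi\) is finitely generated, hence for all but finitely many \(\xi\). By \eqref{eqn:dimensions},
\[
\log_p F(g) = \sum_\xi v_\xi\det(1-g \mid \mathcal V) - \sum_\xi v_\xi\det(1-g \mid \mathcal V_\xi).
\]
Choose \(y\) with \(y^a = x\). By Lemma~\ref{lem:eigenvalues}, \(\det(1-g \mid \mathcal V) = \prod_{i=1}^d(1-\theta_iy^n)\). This element of \(K(x)\) is a polynomial in \(x\) of degree \(dn/a\), all of whose zeros are roots of unity. The first sum thus equals \(dn/a\), and taking \(n = 1\) shows that \(c := p^{d/a}\) is an integer. We obtain
\[
F(g) = c^nw(g),
\qquad
w(g) := \prod_\xi p^{-v_\xi\det(1-g \mid \mathcal V_\xi)}.
\]

The eigenvalues of \(g\) on \(\mathcal V_\xi\) are again of the form \(\theta y^n\), where \(y\) is not a root of unity but has one as its residue. So \(w \leq 1\), and Lemma~\ref{lem:local} gives (D1) and the equality in (D2). The inequality in (D2) holds because \(1-\lambda\) divides \(1-\lambda^m\) for integral \(\lambda\). Finally, \(w(g^p) = w(g)^p\) since we are in characteristic \(p\), which gives (D3).

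The same count applies to the submodule \(M\) of \(\tilde M\), whose completions give subquotients of the spaces \(\mathcal V \otimes K((\pi))\). As the eigenvalues of \(1-g\) are integral, it shows that \(\deg(1-g) \leq c^n\). If \(1-g\) is inseparable, then \(F(g)<\deg(1-g) \leq c^n\), and hence \(w(g)<1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Apply Lemmas~\ref{lem:semiabelian}, \ref{lem:semisimple} and~\ref{lem:vector} to the factors in Proposition~\ref{prop:filtration}. Multiply the constants and the distortions, and add the representations.
\end{proof}

For the remainder of the paper, we fix \(c\), \(w\) and \(E\) as constructed above. Together with Lemma~\ref{lem:burnside}, they give the announced formula:
\begin{equation}
\label{eqn:main}
f_n = \frac{c^n}{\abs{\Gamma}}\sum_{\gamma \in \Gamma} w(\gamma\sigma^n)\abs{\det(1-\gamma\sigma^n \mid E)}.
\end{equation}

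\section{Weighted determinant averages}
\label{sec:averages}

This section follows \cite[Sec.~5]{tert26}, with exterior powers in place of compound matrices. The new feature is the weight. Let \(Q\) be a multiple of \(N\), and consider the finite group \(\bar\Delta := \Gamma \rtimes_\alpha \ZZ/Q\ZZ\). We regard functions on \(\bar\Delta\), and representations of it, as being defined on \(\Delta\).

\begin{proposition}
\label{prop:averages}
Let \(W\colon\bar\Delta \to \QQ\) be a class function such that \(W(g^m) = W(g)\) for all \(g\) and all \(m\) coprime to \(|\bar\Delta|\). Set
\[
A_n := \frac{1}{\abs{\Gamma}}\sum_{\gamma \in \Gamma} W(\gamma\sigma^n)\abs{\det(1-\gamma\sigma^n \mid E)}.
\]
Then \(Z_A(z)\) is root-rational. If \(W = 1\), it is rational.
\end{proposition}

We need two lemmas, which are versions of \cite[Lem.~5.16]{tert26} and \cite[Lem.~5.9]{tert26}. The first goes back to \cite{dd15}. Their proofs are short in our setting, so we give them.

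\begin{lemma}
\label{lem:sign}
There are a sign \(\delta\) and a homomorphism \(\chi\colon\Delta \to \{-1,1\}\) such that, for all \(g \in \Delta_+\),
\[ \abs{\det(1-g \mid E)} = \delta\chi(g)\det(1-g \mid E). \]
\end{lemma}
\begin{proof}
The determinant on \(E_2\) is positive, so we may replace \(E\) by the real form of \(E_1\). Let \(E_{>1}\) be the real subspace belonging to the eigenvalues of \(\sigma^a\) of modulus greater than \(1\). It is \(\Delta\)-invariant because \(\sigma^a\) is central. By Lemma~\ref{lem:eigenvalues}, the eigenvalues of \(g\) have modulus greater than \(1\) on \(E_{>1}\), and at most \(1\) on the quotient. Hence \(\det(1-g)\) is non-negative on the quotient. On \(E_{>1}\) we have \(1-g = -g(1-g^{-1})\) and \(\det(1-g^{-1})>0\). We can therefore take \(\delta := (-1)^{\dim E_{>1}}\), and let \(\chi(g)\) be the sign of \(\det(g \mid E_{>1})\).
\end{proof}

\begin{lemma}
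\label{lem:projector}
Let \(L\) be a complex representation of \(\Delta\). Then \(\sigma\) preserves the space \(L^\Gamma\) of invariants, and
\[
\frac{1}{\abs{\Gamma}}\sum_{\gamma \in \Gamma}\tr(\gamma\sigma^n \mid L) = \tr(\sigma^n \mid L^\Gamma).
\]
\end{lemma}
\begin{proof}
The operator \(\abs{\Gamma}^{-1}\sum_\gamma\gamma\) is a projection onto \(L^\Gamma\). It commutes with \(\sigma\), since \(\alpha\) permutes \(\Gamma\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:averages}]
Write \(W = \sum_\rho a_\rho\tr\rho\), where \(\rho\) runs over the irreducible representations of \(\bar\Delta\) and
\[
a_\rho = \frac{1}{|\bar\Delta|}\sum_{g \in \bar\Delta} W(g)\tr\rho(g^{-1}).
\]
The Galois automorphism that raises \(|\bar\Delta|\)-th roots of unity to the \(m\)-th power sends \(\tr\rho(g)\) to \(\tr\rho(g^m)\). By the hypothesis on \(W\), it fixes \(a_\rho\). So all \(a_\rho\) are rational.

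Lemma~\ref{lem:sign} and the expansion of the determinant in exterior powers give
\[
W(g)\abs{\det(1-g \mid E)} = \delta\sum_\rho\sum_{j}(-1)^ja_\rho\tr\bigl(g \mid \chi \otimes \rho \otimes {\textstyle\bigwedge^j}E\bigr).
\]
Let \(M_{\rho,j}\) be the action of \(\sigma\) on \((\chi \otimes \rho \otimes \bigwedge^jE)^\Gamma\). By Lemma~\ref{lem:projector}, we have \(A_n = \delta\sum_{\rho,j}(-1)^ja_\rho\tr(M_{\rho,j}^n)\), and hence
\[
Z_A(z) = \prod_{\rho,j}\det(1-zM_{\rho,j})^{\delta(-1)^{j+1}a_\rho}.
\]
All exponents are rational, and they are integers if \(W = 1\).
\end{proof}

\section{Rationality and natural boundaries}
\label{sec:main}

Proposition~\ref{prop:averages} will handle the tame zeta function, and also the full one if \(w = 1\). When \(w \neq 1\), we produce singularities in the directions of the roots of unity of \(p\)-power order. The idea of looking in these directions is due to Everest, Stangoe and Ward \cite{esw05}; see also \cite{bmw14}. The point here is that all terms of \eqref{eqn:main} contribute with the same sign.

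\subsection{Radial limits}

\begin{proposition}
\label{prop:radial}
Suppose that \(w \neq 1\). There exist \(\Lambda \geq 1\) and \(e \geq 1\) such that \(\Phi(z) := \sum_{n \geq 1} f_nz^n\) converges for \(\abs{z}<1/\Lambda\), and such that
\[
\lim_{u \uparrow 1}\,(1-u)\Phi(u\eta/\Lambda)
\]
exists and is a negative real number for every root of unity \(\eta\) of order \(p^m\) with \(m>e\).
\end{proposition}
\begin{proof}
We write \(\mean{a_n} := \lim_{X \to \infty} X^{-1}\sum_{n \leq X} a_n\) for the mean of a sequence.

\medskip

\noindent\textbf{Step 1.} We first isolate the dominant part of \(f_n\). Let \(\nu_i\) and \(\theta_i\) be as in Lemma~\ref{lem:eigenvalues}, applied to \(E\). No \(\nu_i\) is a root of unity, because \(F(\sigma^n) \neq 0\) for all \(n\). Put
\[
\Lambda := c\prod_i\max\{1,\abs{\nu_i}\},
\qquad
P_\gamma(n) := \prod_{\abs{\nu_i} = 1}\abs{1-\theta_i\nu_i^n}.
\]
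By \eqref{eqn:main}, the sequence \(\Lambda^{-n}f_n\) differs by a null sequence from the bounded sequence
\[
b_n := \frac{1}{\abs{\Gamma}}\sum_{\gamma \in \Gamma} w(\gamma\sigma^n)P_\gamma(n).
\]
So \(\Phi\) converges for \(\abs{z}<1/\Lambda\). Since Ces\`aro means are also Abel means, it suffices to show that \(\mean{b_n\eta^n}\) exists and is negative.

\medskip

\noindent\textbf{Step 2.} Next, we average the factors \(P_\gamma\). The vector \(\nu := (\nu_i)_{\abs{\nu_i} = 1}\) generates a dense subgroup of a compact Lie group \(S\). Enlarge the modulus \(Q\) of the distortion so that \(\nu^Q\) lies in the identity component \(S^0\). For every multiple \(Q'\) of \(Q\), the powers of \(\nu^{Q'}\) are then equidistributed in \(S^0\). The mean of \(P_\gamma\) along any progression \(j + Q'\NN_0\) thus equals
\[
B_\gamma(j) := \int_{S^0}\prod_{\abs{\nu_i} = 1}\abs{1-\theta_i\nu_i^js_i}\,ds.
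\]
This number depends only on \(\gamma\) and on \(j\) modulo \(Q\). It is positive, since the integrand is continuous and non-zero at the identity. Consequently,
\begin{equation}
\label{eqn:means}
\mean{a_nP_\gamma(n)} = \mean{a_nB_\gamma(n)}
\end{equation}
for every periodic sequence \((a_n)\).

\medskip

\noindent\textbf{Step 3.} Finally, we expand the distortion. Let \(p^e\) be the exact power of \(p\) dividing \(Q\), and consider a residue class modulo \(Q\). If its elements are not divisible by \(p^e\), then \(\abs{n}_p\) is constant on it, and so is \(w(\gamma\sigma^n)\) by (D1). Otherwise \(w(\gamma\sigma^n) = rp^{-sk-tp^k}\), where \(k \geq e\) is the \(p\)-adic valuation of \(n\), and this is a non-increasing function of \(k\). Taking successive differences, we obtain a uniformly convergent series
\[
w(\gamma\sigma^n) = w_\gamma(n) - \sum_{k>e} d_{\gamma,k}(n)\one_{p^k \mid n},
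\]
in which \(w_\gamma\) and \(d_{\gamma,k}\) have period \(Q\), and \(d_{\gamma,k} \geq 0\).

Choose \(g = \gamma\sigma^n\) with \(w(g)<1\). By \eqref{eqn:power}, (D2) and (D3),
\[
w(\sigma^{nQp^k}) = w(g^{Qp^k}) \leq w(g^{p^k}) \to 0.
\]
So \(s+t>0\) for \(\gamma = 1\) and the class of \(0\). This means that \(d_{1,k}(n)>0\) for all \(k>e\) and all multiples \(n\) of \(Q\).

Now let \(\eta\) have order \(p^m\) with \(m>e\). If a sequence \((a_n)\) has a period not divisible by \(p^m\), then \(\mean{a_n\eta^n} = 0\). By \eqref{eqn:means}, neither \(w_\gamma\) nor the terms with \(k<m\) contribute to \(\mean{b_n\eta^n}\). In the remaining terms, \(\eta^n = 1\) whenever \(p^k \mid n\). Therefore
\[
\mean{b_n\eta^n} = -\frac{1}{\abs{\Gamma}}\sum_{\gamma \in \Gamma}\sum_{k \geq m}\mean{d_{\gamma,k}(n)B_\gamma(n)\one_{p^k \mid n}}.
\]
Every mean on the right is non-negative, and those with \(\gamma = 1\) are positive.
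\end{proof}

\subsection{The dichotomy}

\begin{theorem}
\label{thm:main}
Let \(G\) be a connected algebraic group over an algebraically closed field of characteristic \(p>0\), and let \(f\) be a confined affine quotient on \(\tilde\Gamma\backslash G\), with linear part \(\sigma\).
\begin{enumerate}[label=(\roman*)]
\item The tame zeta function \(\zeta^*_f(z)\) is root-rational.
\item The zeta function \(\zeta_f(z)\) is either rational, or has its circle of convergence as a natural boundary.
\item If \(f\) has a periodic point, then \(\zeta_f(z)\) is rational if and only if \(w = 1\), which is the case if and only if \(\zeta_\sigma(z)\) is rational.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that \(f\) has a periodic point, so that \(\sigma\) is confined by Lemma~\ref{lem:alpha}.

For (i), let \(Q\) be a modulus for \(w\), and set \(W(\gamma\sigma^n) := w(\gamma\sigma^n)\) if \(p \nmid n\), and \(W(\gamma\sigma^n) := 0\) otherwise. By (D1), this defines a function \(\bar\Delta \to \QQ\). By (D2), it is invariant under powers coprime to \(|\bar\Delta|\). To see that it is a class function, let \(g,g' \in \Delta\) with \(gg' \in \Delta_+\). Then \(g'\) maps \(\Fix(gg')\) bijectively onto \(\Fix(g'g)\), and \(\det(1-gg' \mid E) = \det(1-g'g \mid E)\). Hence \(w(gg') = w(g'g)\). Taking for \(g'\) an element of \(\Gamma\), or \(\sigma\), shows that \(W\) is invariant under conjugation by the generators of \(\bar\Delta\). By \eqref{eqn:main}, we have \(\zeta^*_f(z) = Z_A(cz)\) with \(A\) as in Proposition~\ref{prop:averages}, and this is root-rational.

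If \(w = 1\), the same proposition with \(W = 1\) shows that \(\zeta_f(z)\) is rational. Suppose instead that \(w \neq 1\). By Proposition~\ref{prop:radial}, \(\zeta_f(z)\) is holomorphic for \(\abs{z}<1/\Lambda\), and \(\Phi(z) = z\zeta_f'(z)/\zeta_f(z)\) is unbounded along the radii to a dense set of points of the circle \(\abs{z} = 1/\Lambda\). The poles of a meromorphic function are isolated, so \(\Phi\) has no meromorphic continuation across an arc, and neither does \(\zeta_f\). This proves (ii) and the first equivalence in (iii).

By \eqref{eqn:power} and (D2), we have \(w = 1\) if and only if \(w(\sigma^n) = 1\) for all \(n\). The arguments above apply to \(\sigma\) and the trivial group, with the same \(c\) and with the restrictions of \(E\) and \(w\). This gives the second equivalence.
\end{proof}

In most cases, the alternative can be read off from the differential \(d\sigma\).

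\begin{corollary}
\label{cor:differential}
Let \(f\) be a confined affine quotient with a periodic point. If \(d\sigma\) has a root of unity as an eigenvalue, then \(\zeta_f(z)\) has a natural boundary. The converse holds if \(G\) is semiabelian or reductive. In particular, if \(K = \overline{\FF}_p\), \(\dim G>0\) and \(\sigma\) is separable, then \(\zeta_f(z)\) has a natural boundary.
\end{corollary}
\begin{proof}
The eigenvalues of \(d\sigma\) are those on the Lie algebras of the factors in Proposition~\ref{prop:filtration}. On a semisimple factor, \(d\sigma\) is nilpotent \cite[Sec.~10]{stei68}. So if one eigenvalue is a root of unity, then some \(1-\sigma^n\) is inseparable on a commutative factor, and \(w \neq 1\) by Lemmas~\ref{lem:semiabelian} and~\ref{lem:vector}. If none is, then by \eqref{eqn:power} every \(1-g\) is separable on every commutative factor. In the absence of vector groups, this gives \(w = 1\). Finally, every non-zero element of \(\overline{\FF}_p\) is a root of unity.
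\end{proof}

This covers Latt\`es maps on \(\PP^d\) for every \(d\), the maps of Kummer varieties induced by arbitrary confined isogenies, and the generalised Chebyshev maps on the quotient of a torus by a Weyl group. For vector groups, the converse in Corollary~\ref{cor:differential} fails.

\begin{example}
Let \(p\) be odd and let \(\sigma(u,v) := (-v^p,u+v^p)\) on \(\Ga^2\). Its differential is nilpotent. Its matrix has entries in the commutative ring \(\FF_p[\tau]\) and characteristic polynomial \(X^2-\tau X+\tau\), which has no root in \(\overline{\FF}_p\). So \(\sigma\) is confined. Since \(\det(1-\sigma) = 1\) and \(\det(1+\sigma) = 1+2\tau\), we have \(F(\sigma) = 1\) and \(F(\sigma^2) = p\). If \(w\) were trivial, we would have \(F(\sigma^2) = F(\sigma)^2\). Hence \(\zeta_\sigma(z)\) has a natural boundary.
\end{example}

\subsection{Dynamically affine maps}

We now allow points outside the quotient. The first corollary is the statement of \cite{bch20} with only a hypothesis on the complement. Recall that a power series is \emph{holonomic} if it satisfies a non-trivial linear differential equation with polynomial coefficients.

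\begin{corollary}
\label{cor:dynaffine}
Let \(f\) be a confined self-map of a variety \(V\) that restricts to an affine quotient on an invariant open subset \(U\). Let \(C_n\) be the number of fixed points of \(f^n\) outside \(U\), and suppose that \(Z_C(z)\) is root-rational. Then \(\zeta^*_f(z)\) is root-rational. Moreover, \(\zeta_f(z)\) is either root-rational, or is the product of a root-rational function and a function with a natural boundary, in which case it is not holonomic. In the first case, it is rational if \(Z_C(z)\) is.
\end{corollary}
\begin{proof}
We have \(\zeta_f(z) = Z_C(z)\zeta_{f|_U}(z)\), and
\[
\zeta^*_f(z) = \zeta^*_{f|_U}(z)\,Z_C(z)\prod_{\eta^p = 1}Z_C(\eta z)^{-1/p}.
\]
Now apply Theorem~\ref{thm:main}. If \(\zeta_f(z)\) is holonomic, then so is \(\zeta_f(z)/Z_C(z)\), and a holonomic function has only finitely many singular points.
\end{proof}

The complement often consists of further affine quotients, and then \(Z_C(z)\) is usually not root-rational. We treat this case by grouping the pieces into periodic orbits, as is done for torsion classes in \cite[Sec.~6]{tert26}.

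\begin{corollary}
\label{cor:pieces}
Let \(f\) be a confined self-map of \(V\). Suppose that \(V\) is the disjoint union of finitely many subsets, each of which is mapped into one of these subsets, and that the first return map of every periodic piece is an affine quotient. Then \(\zeta_f^*(z)\) is root-rational, and \(\zeta_f(z)\) is either rational or the product of a rational function and a function with a natural boundary.
\end{corollary}
\begin{proof}
For a periodic orbit \(\mathcal O\) of pieces, let \(l = l(\mathcal O)\) be its length and let \(f_{\mathcal O}\) be the return map of one of its pieces. If \(l \mid n\), then \(f\) induces bijections between the fixed point sets of \(f^n\) in the pieces of \(\mathcal O\). Otherwise these sets are empty. Therefore
\[
\zeta_f(z) = \prod_{\mathcal O}\zeta_{f_{\mathcal O}}(z^{l(\mathcal O)}),
\qquad
\zeta^*_f(z) = \prod_{p \nmid l(\mathcal O)}\zeta^*_{f_{\mathcal O}}(z^{l(\mathcal O)}),
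\]
and the second product is root-rational by Theorem~\ref{thm:main}.

Suppose that some factors of the first product are not rational, and let \(Y(z)\) be their product. Let \(\Lambda_{\mathcal O}\) and \(\Phi_{\mathcal O}\) be given by Proposition~\ref{prop:radial} for these factors, and let \(R\) be the least of the numbers \(\Lambda_{\mathcal O}^{-1/l(\mathcal O)}\). Then
\[
zY'(z)/Y(z) = \sum_{\mathcal O} l(\mathcal O)\Phi_{\mathcal O}(z^{l(\mathcal O)}).
\]
Put \(z = u\eta R\), where the order of \(\eta\) is a sufficiently large power of \(p\), and multiply by \(1-u\). As \(u \uparrow 1\), the terms that attain the minimum \(R\) have negative limits, and the others tend to \(0\). So \(\abs{z} = R\) is a natural boundary of \(Y(z)\).
\end{proof}

\begin{remark}
Corollary~\ref{cor:pieces} applies to the quotient of a toric variety by a finite group of automorphisms of its fan, and to any confined map induced on it by a dominant toric morphism. The pieces are the images of the torus orbits.
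\end{remark}

\begin{remark}
For \(\tilde\Gamma = 1\) and \(G\) an abelian variety, Theorem~\ref{thm:main} recovers the natural boundaries found in \cite{bc18,bhn23}. Its topological counterpart is the rationality of Nielsen zeta functions on infra-nilmanifolds \cite{dd15}, on infra-solvmanifolds of type (R) \cite{fl15} and on all compact infra-solvmanifolds \cite{tert26}. In those settings there is no inseparability, and only the case \(W = 1\) of the determinant average is needed.
\end{remark}

\section{Future work}
\label{sec:future}

Two questions are left open by our results.

The first concerns the complement of \(\Gamma\backslash G\). The definition of a dynamically affine map says nothing about it directly, and our method does not see it. We do not know whether Corollary~\ref{cor:pieces} applies to every confined dynamically affine map of a normal projective variety. If it does, no hypothesis at all is needed for such maps.

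The second concerns maps that are not confined. Tertooy's tamed Reidemeister number replaces infinite summands by zero \cite[Sec.~4]{tert26}, and the same can be done in Lemma~\ref{lem:burnside}. One could instead count only the isolated fixed points of \(f^n\), as Artin and Mazur did. These two counts need not agree, and it would be interesting to know whether Theorem~\ref{thm:main} has an analogue for either of them.

\end{document}
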